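\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\newcommand{\para}[1]{\medskip\noindent\refstepcounter{subsection}{\bf\thesubsection~#1}}
\newcommand{\parasc}[1]{\medskip\noindent\refstepcounter{subsection}{\bf\thesubsection}~~{\sc #1}}
\newcommand{\subpart}[1]{\bigskip{\sl #1}\nopagebreak\smallskip}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\dbar}{\bar\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{\Large\sc Polar Homology of Compact Complex Manifolds}
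\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polar de Rham theorem computes the Dolbeault cohomology of a projective
manifold by means of subvarieties carrying logarithmic forms. We show that on
a compact complex manifold, K\"ahler or not, this theorem holds with
coefficients in all holomorphic vector bundles if and only if the manifold is
Moishezon. Its local form holds on every complex manifold. In dimensions five
and higher, the proof of necessity uses the recent log abundance theorem.
\end{abstract}

\section{Introduction}

This paper determines the compact complex manifolds whose Dolbeault cohomology
is computed by polar chains. These chains were introduced by Khesin and Rosly
\cite{KR} as a holomorphic counterpart of singular chains. A polar $k$-chain is
a sum of $k$-dimensional subvarieties with logarithmic $k$-forms, and its
boundary is given by the Poincar\'e residue. If the forms take values in a
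holomorphic vector bundle $F$ on a compact $n$-dimensional manifold $X$, one
obtains homology groups $HP_k(X,F)$, and integration gives a homomorphism
$$
\rho:\ HP_k(X,F)\longrightarrow H^{n-k}(X,K_X\otimes F).
$$

\para{The projective case.}
It was conjectured in \cite{KR} that $\rho$ is an isomorphism when $X$ is
projective. This {\em polar de Rham theorem} was proved by Khesin, Rosly and
Thomas \cite{KRT} for trivial $F$. Gorchinskiy and Rosly \cite{GR} proved it
for every $F$, on smooth quasi-projective varieties in characteristic zero.
Both proofs are algebraic. The polar complex, however, makes sense on any
compact complex manifold, as noted in \cite{KR}, and the intersection theory
of that paper allows non-algebraic manifolds. This raises the question of how
far the theorem extends.

\para{The exact range.}
Recall that $X$ is {\em Moishezon} if it carries $n$ algebraically independent
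meromorphic functions. Our main result, Theorem~\ref{main}, is the equivalence
$$
\rho\ \text{is an isomorphism for all $k$ and $F$}
\quad\Longleftrightarrow\quad X\ \text{is Moishezon}.
$$
No K\"ahler assumption is made, and chains are allowed on all compact
subvarieties, algebraic or not. Sufficiency follows from \cite{GR} by a short
induction, so most of the paper concerns necessity. The failure on other
manifolds is always global: locally, polar chains resolve $K_X\otimes F$ on
every complex manifold (Theorem~\ref{local}).

\parasc{Example.}\label{example}
For trivial $F$, a basis of $HP_0(X)$ is given by the classes of points that
can be joined by chains of compact curves. Campana \cite{Ca} proved that a
manifold bimeromorphic to a K\"ahler one is Moishezon if any two of its points
can be so joined. For these manifolds, then, necessity is already visible in
degree zero.

In general it is not. Let $Y$ be the square of an elliptic curve, and let $X$
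be the quotient of $\C^*\times Y$ by $(t,y_1,y_2)\mapsto(2t,\,2y_1+y_2,\,y_1+y_2)$.
This threefold is a bundle over an elliptic curve, with projective fibres and
a section, so $HP_0(X)=\C$. It is not Moishezon, because a big line bundle on
$X$ would give an ample class on $Y$ invariant under a linear automorphism of
infinite order.

\para{Three obstructions.}
Campana's theorem rests on the compactness of the components of the cycle
space, which fails for general $X$. We use only the countability of the Douady
space. Starting from a non-Moishezon $X$, pass repeatedly to a very general
fibre of the algebraic reduction. The process ends at a subvariety of positive
dimension, of one of three kinds.

If it has no non-constant meromorphic functions, we find cycles that cannot
appear in a boundary, since they lie on no subvariety of the next dimension
(Proposition~\ref{divisor}). If it is Moishezon and uniruled, certain
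extension classes built from $c_1(K_X)$ are not represented by polar cycles
(Proposition~\ref{rational}). If it is Moishezon and not uniruled, it contains
a complete curve along which its deformations foliate $X$. Intersection with
such curves defines cocycles that detect uncountably many independent homology
classes (Proposition~\ref{tube}).

\parasc{Remark.}
The complete curve in the third case comes from a good minimal model of a
projective pair of dimension less than $n$ (Theorem~\ref{mmp}). For
$n\leqslant4$ this is classical. For $n\geqslant5$ we rely on the recent
preprints \cite{O1,O2}. They enter at this one point only, and
Proposition~\ref{blowup} gives a variant of the criterion, in all dimensions,
that is independent of them.

Our proof of necessity uses non-trivial coefficients. We do not know whether
the trivial bundle alone suffices when $X$ is not bimeromorphic to a K\"ahler
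manifold.

\section{Preliminaries}

Unless stated otherwise, manifolds are connected and $X$ is a compact complex
manifold of dimension $n$. A {\em subvariety} is an irreducible closed
analytic subset. A bundle and its pull-backs are often denoted by the same
letter. Finite maps are proper, and $\dim\varnothing=-1$. We use Hironaka's
resolution of singularities freely.

\subpart{a) Thin sets and deformations}

\para{}\label{thin}
A subset of an irreducible complex space is {\em thin} if it is contained in a
countable union of locally closed complex submanifolds of smaller dimension.
The complement of a thin set is dense.

Consider a holomorphic map from a reduced complex space with countable
topology. The source is a countable union of locally closed submanifolds on
which the map has constant rank. The image of a piece of rank $r$ is a
countable union of $r$-dimensional submanifolds. In particular, let
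$\pi:Z\to B$ be a surjective map of compact manifolds with connected fibres,
and let $\Sigma\subset Z$ be thin. Decompose the submanifolds covering
$\Sigma$ in this way, and discard the images of the pieces of rank less than
$\dim B$. It follows that $\Sigma\cap\pi^{-1}(b)$ is thin in $\pi^{-1}(b)$ for
all $b$ outside a thin subset of $B$.

\begin{lem}\label{deform}
There is a thin set $\Sigma_0\subset X$ with the following property. Let
$Z\subset X\times\PP^l$, $l\geqslant0$, be a subvariety, and let $z\in Z$ lie
over a point $x\notin\Sigma_0$. Then there exist a flat family of compact
subspaces $Z_y\subset X\times\PP^l$, parametrized by the points $y$ of a
neighbourhood of $x$, and a holomorphic section $z_y\in Z_y$, such that $z_y$
lies over $y$ and $(Z_x,z_x)=(Z,z)$.
\end{lem}

\begin{proof}
The Douady space of $X\times\PP^l$ has countable topology \cite{Fu}. Decompose
the reduced total space of its universal family into pieces on which the
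projection to $X$ has constant rank. Let $\Sigma_0$ be the union, over all
$l$, of the images of the pieces of rank less than $n$. The point $(Z,z)$ lies
on a piece of rank $n$, and we take a local section through it.
\end{proof}

\para{}\label{slice}
Suppose in addition that $Z$ is smooth of dimension $d$ at $z$ and that
$Z\to X$ is an immersion there. Restrict the family to an $(n-d)$-dimensional
ball $S$ through $x$, transverse to the image of $T_zZ$, and denote the centre
of $S$ by $0$. We obtain a total space $\mathcal Z$ and maps
$$
p:\mathcal Z\to S,\qquad e:\mathcal Z\to X,\qquad p^{-1}(0)=Z .
$$
The map $p$ is proper and flat, so it is a submersion of manifolds near every
smooth point of $Z$. The section $z_y$ shows that $e$ is locally biholomorphic
at $z$.

\begin{lem}\label{free}
If $u:\PP^1\to X$ is non-constant and its image is not contained in
$\Sigma_0$, then $\deg u^*K_X<0$.
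\end{lem}

\begin{proof}
This is the usual freeness argument. Apply Lemma~\ref{deform} to the graph of
$u$. Nearby members of the family are graphs of maps $u_y$ with $u_y(t_y)=y$.
Differentiating, we see that the global sections of $u^*T_X$ generate one of
its fibres. So all its line bundle summands have degree $\geqslant0$, and one
has degree $\geqslant2$ because $du\ne0$.
\end{proof}

\subpart{b) The algebraic reduction} (see \cite{Ue})

\para{}\label{red}
Let $W$ be a reduced irreducible compact complex space. There are a resolution
$\sigma:\tilde W\to W$ and a surjective holomorphic map $\pi:\tilde W\to B$
with connected fibres, where $B$ is a projective manifold, such that every
meromorphic function on $\tilde W$ comes from $B$. The space $W$ is Moishezon
when $\dim B=\dim W$. We may assume that $\sigma$ maps the complement of a
divisor $E$ isomorphically onto $W\smallsetminus\sigma(E)$.

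A prime divisor on $\tilde W$ is {\em horizontal} if it maps onto $B$. The
next fact is due to Fischer and Forster \cite{FF}. We recall the classical
argument with logarithmic forms.

\begin{lem}\label{finite}
There are only finitely many horizontal divisors.
\end{lem}

\begin{proof}
The space $H^1(\tilde W,\Omega^1)$ is finite-dimensional. A non-trivial linear
relation there among the classes of prime divisors gives a meromorphic 1-form
whose polar set is a non-empty union of some of these divisors. Infinitely
many horizontal divisors would therefore give $\dim W+1$ forms $\omega_j$ with
non-empty horizontal polar sets, no two of which share a component. These
forms satisfy a non-trivial relation $\sum f_j\omega_j=0$ with meromorphic
coefficients. But a non-zero $f_j$ has neither a zero nor a pole along a
horizontal divisor, so the poles cannot cancel.
\end{proof}

\begin{lem}\label{nozeros}
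Let $D$ be the sum of the horizontal divisors, and let $M$ be a line bundle on
$\tilde W$. For $b$ outside a proper analytic subset of $B$, a non-zero
section of $M$ over $\pi^{-1}(b)$ has no zeros outside $D$.
\end{lem}

\begin{proof}
For general $b$ the fibre is smooth of dimension $\dim W-\dim B$, and $\pi_*M$
commutes with base change at $b$. After twisting $M$ by a sufficiently ample
line bundle from $B$, the section extends to $\tilde W$. A non-horizontal
prime divisor that meets the fibre must contain it, by dimension. So every
component of the zero divisor that meets the fibre is horizontal.
\end{proof}

\subpart{c) Minimal models}

\medskip\noindent
A projective manifold that is not uniruled has pseudo-effective canonical
class \cite{BDPP}. We also need the following case of the existence of good
minimal models. In dimension at most three it follows from the log minimal
model program and \cite{KMM}. In general it is the combination of the
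existence of minimal models \cite{O2} with log abundance \cite{O1}.

\begin{thm}\label{mmp}
Let $\Delta$ be a reduced simple normal crossing divisor on a projective
manifold $Y$, and suppose that $K_Y+\frac12\Delta$ is pseudo-effective. Then
there is a birational map $Y\dashrightarrow Y_0$ to a normal projective
variety, whose inverse contracts no divisor, such that
$K_{Y_0}+\frac12\Delta_0$ is semiample and has the same Iitaka dimension as
$K_Y+\frac12\Delta$. Here $\Delta_0$ is the push-forward of $\Delta$.
\end{thm}

\begin{cor}\label{bigopen}
Let $\Phi$ be a non-uniruled Moishezon manifold of dimension $d>0$, and let
$D$ be an effective divisor with $h^0(\Phi,m(K_\Phi+D))\leqslant1$ for all
$m>0$. Then there is a meromorphic map $\phi:\Phi\dashrightarrow\PP^d$ that
restricts to a finite map $U\to\PP^d\smallsetminus N$, where
$U\subset\Phi\smallsetminus D$ is a non-empty Zariski open set and $N$ is an
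algebraic set of dimension at most $d-2$.
\end{cor}

\begin{proof}
Choose a modification $Y\to\Phi$ with $Y$ smooth and projective, such that the
exceptional locus and the preimage of $D$ together form a simple normal
crossing divisor $\Delta$. Then $K_Y$ is pseudo-effective. Sections of
$2mK_Y+m\Delta$ descend to sections of $2m(K_\Phi+D)$, so the semiample
divisor $K_{Y_0}+\frac12\Delta_0$ of Theorem~\ref{mmp} is torsion.

The inverse map $Y_0\dashrightarrow Y$ is an open embedding outside a closed
set $N_0$ of codimension at least two. A general complete intersection curve
$C\subset Y_0$ avoids $N_0$ and moves in a family covering an open subset of
$Y$. Hence $K_Y\cdot C\geqslant0$, while $(K_Y+\frac12\Delta)\cdot C=0$. It
follows that $\Delta_0=0$, so $Y_0\smallsetminus N_0$ embeds in
$Y\smallsetminus\Delta\subset\Phi\smallsetminus D$. Take a finite map
$\phi:Y_0\to\PP^d$, and put $N=\phi(N_0)$ and
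$U=Y_0\smallsetminus\phi^{-1}(N)$.
\end{proof}

\section{Polar Homology of Complex Manifolds}

We define polar chains as currents, following the alternative definition in
\cite[Remark 4.2]{KR}. In this section $X$ need not be compact, and $F$ is a
holomorphic vector bundle on $X$.

\begin{defn}\label{chains}
Consider triples $a=(A,f,\alpha)$, where

(i) $A$ is a complex manifold of pure dimension $k$, possibly disconnected;

(ii) $f:A\to X$ is a proper holomorphic map;

(iii) $\alpha\in H^0(A,K_A(V)\otimes F)$ for a simple normal crossing divisor
$V=\bigcup V_i$.

\noindent
Such a triple acts on compactly supported smooth $(0,k)$-forms $u$ with values
in $F^*$ by
$$
\langle a,u\rangle=\int_A\alpha\wedge f^*u .
$$
The currents so obtained are the {\em polar $k$-chains}. They form a vector
space $\mathcal C_k(X,F)$.
\end{defn}

\para{Boundary operator.}
Put $\partial a=2\pi i\sum_i(V_i,f|_{V_i},\res_{V_i}\alpha)$. With a suitable
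sign convention for residues, the Cauchy--Stokes formula of \cite{KR} reads
$$
\langle\partial a,v\rangle=\langle a,\dbar v\rangle .
$$
Thus $\partial$ is, up to sign, the operator $\dbar$ on currents. In
particular, it is well defined and $\partial^2=0$. For compact $X$ we denote
the homology of this complex by $HP_k(X,F)$. The pairing above gives
$$
\rho:\ HP_k(X,F)\to H^k(X,F^*)^*=H^{n-k}(X,K_X\otimes F),
$$
and $\rho$ commutes with push-forward under holomorphic maps.

\para{Supports.}\label{supports}
A component of $A$ on which $f$ has rank less than $k$ contributes zero. Every
other component maps onto a $k$-dimensional subvariety $Y$, and its
contribution is given by the trace of $\alpha$. This trace is an integrable
form, holomorphic on a Zariski open subset of $Y$. A chain is therefore, in a
unique way, a locally finite sum of {\em parts} carried by $k$-dimensional
subvarieties. The support of $\partial a$ lies in the support of $a$.

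Replacing $A$ by a modification does not change the chain. For projective $X$
we may thus take $A$ projective, as in \cite{KR}. Since traces of logarithmic
forms are logarithmic \cite[Sect.~2]{GR}, we also recover the complex of
\cite{GR}. On a general $X$ we do not require $A$ to be projective. That
requirement would leave a non-Moishezon manifold without $n$-chains, and the
polar de Rham theorem would fail for a trivial reason.

\para{Fundamental cycles.}
Let $Y\subset X$ be a $k$-dimensional subvariety with a resolution $f:A\to Y$.
Then $\wedge^kdf$ is a holomorphic section of $K_A\otimes\wedge^kT_X$. It
defines the {\em fundamental cycle}
$$
[Y]\in\mathcal C_k(X,\wedge^kT_X),
$$
cf.\ \cite{GR}. If we regard $(k,k)$-forms as $(0,k)$-forms with values in
$\Omega^k_X$, then $[Y]$ is the current of integration over $Y$.

\medskip
Let $\mathcal P_k$ be the sheaf of currents that are locally polar $k$-chains
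with coefficients in $F$.

\begin{thm}\label{local}
On every complex manifold the sequence of sheaves
$$
0\to K_X\otimes F\to\mathcal P_n\xrightarrow{\ \partial\ }\mathcal P_{n-1}
\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }\mathcal P_0\to0
$$
is exact.
\end{thm}

The proof uses the classical Cauchy kernel. Related homotopies appear in
\cite{KRT} and, for the Zariski topology, in \cite{GR}.

\begin{proof}
An $n$-cycle is a $\dbar$-closed current of type $(n,0)$, so it is a
holomorphic form. Let $a=(A,f,\alpha)$ be a $k$-cycle near a given point, with
$k<n$. We may assume that $F$ is trivial. Choose a polydisc $U'\times\DD$ with
coordinates $(z,w)$ such that the analytic set $f(A)$ is proper over $U'$.
Writing $f=(f',f'')$, we then have a proper map $f':A\to U'$. Put
$$
h(a)=\Bigl(A\times\DD,\ f'\times\mathrm{id},\
\frac1{2\pi i}\,\alpha\wedge\frac{dw}{w-f''}\Bigr).
$$
The polar divisor consists of the graph of $f''$ and of $V\times\DD$, so it
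has normal crossings. Taking residues gives
$\partial h(a)=\pm a\pm h(\partial a)$.

It remains to check that $h$ depends only on the current defined by a triple,
so that $h(\partial a)=0$. Write a test form as $u=u_0+d\bar w\wedge u_1$,
where $u_0$ and $u_1$ do not contain $d\bar w$. The term $u_0$ pulls back to
zero, for reasons of degree. By Fubini's theorem
$\langle h(a),u\rangle=\pm\langle a,\tilde u\rangle$, where
$$
\tilde u(z,w')=\frac1{2\pi i}\int_\DD\frac{dw\wedge d\bar w}{w-w'}\,u_1(z,w).
$$
This form is smooth, and its support meets $f(A)$ in a compact set.
\end{proof}

\begin{lem}\label{logpoles}
A section $\tau$ of $\mathcal P_n$ is a meromorphic section of $K_X\otimes F$.
For every smooth modification $\tilde X\to X$, its pull-back is a section of
$K_{\tilde X}\otimes F$ with at most simple poles.
\end{lem}

\begin{proof}
Locally, $\tau$ is the trace of a logarithmic form $\beta$ under a proper,
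generically finite map $f$ of some degree $r$. Choose a non-zero holomorphic
function $t$ that vanishes on the images of the polar divisor and of the
critical locus. By the Cauchy--Schwarz inequality, over any compact set
$$
\int|t|^\varepsilon|\tau|^2\leqslant r\int|t\circ f|^\varepsilon|\beta|^2<\infty
\qquad\text{for all }\varepsilon>0 .
$$
Taking $\varepsilon=2$ shows that $t\tau$ is holomorphic. The integral on the
left is unchanged by a modification, and a pole of order two or more would
make it diverge for small $\varepsilon$.
\end{proof}

\section{Polar Chains and Dolbeault Cohomology}

From now on $X$ is compact again.

\begin{thm}\label{main}
For a compact complex manifold $X$ of dimension $n$, the following conditions
are equivalent.

(i) $X$ is Moishezon.

(ii) The map $\rho:HP_k(X,F)\to H^{n-k}(X,K_X\otimes F)$ is an isomorphism for
every $k$ and every holomorphic vector bundle $F$ on $X$.

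(iii) The map $\rho$ is surjective for $k=n-1$ and every $F$, and for each $k$
the fundamental cycles span a subspace of at most countable dimension in
$HP_k(X,\wedge^kT_X)$.
\end{thm}

Condition (ii) implies (iii), since Dolbeault cohomology is
finite-dimensional. In this section we prove that (i) implies (ii) and study
the first half of (iii). The second half is studied in Sect.~\ref{cycles},
where the proof is completed.

\subpart{a) Moishezon manifolds}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
First let $X$ be projective. By \cite[Theorem 3.4]{GR} the two spaces in (ii)
are isomorphic. They are finite-dimensional, so it is enough to see that
$\rho$ is onto. By the theorems of Bertini and Serre we can choose successive
smooth hypersurfaces $X=Y_n\supset\dots\supset Y_k$, with $Y_0$ a finite set
if $k=0$, such that $H^k(Y_j,F^*(-Y_{j-1}))=0$ for $j>k$. Then $H^k(X,F^*)$
embeds in $H^k(Y_k,F^*)$. By Serre duality, every element of $H^k(X,F^*)^*$ is
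represented by a holomorphic $F$-valued $k$-form on $Y_k$.

For Moishezon $X$ we use induction on $n$. A finite sequence of blow-ups with
smooth centres makes $X$ projective \cite{Mo}. So it suffices to deduce (ii)
for $X$ from (ii) for its blow-up $X'$ along a submanifold $M$. We compare the
two complexes as in \cite{KRT}.

The exceptional divisor $E$ is a projective bundle over $M$, so
$H^k(E,F^*)=H^k(M,F^*)$. Both $E$ and $M$ are Moishezon of dimension less than
$n$. By induction, $HP_k(E,F)\to HP_k(M,F)$ is an isomorphism. The map
$$
\mathcal C_\bullet(X',F)/\mathcal C_\bullet(E,F)\to
\mathcal C_\bullet(X,F)/\mathcal C_\bullet(M,F)
$$
is also an isomorphism. It is injective by \ref{supports}. It is surjective
because a connected triple whose image is not contained in $M$ lifts to $X'$
after a modification of $A$. The five lemma gives $HP_k(X',F)\cong HP_k(X,F)$.
Since $H^k(X',F^*)=H^k(X,F^*)$, the assertion follows.
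\end{proof}

\subpart{b) Consequences of surjectivity}

\begin{lem}\label{split}
Let $0\to G\to G'\to\OO_X\to0$ be an exact sequence of vector bundles, and
suppose that $\rho$ is onto for $k=n-1$ and $F=K_X^{-1}\otimes G$. Then $1$
lifts to a meromorphic section $\tau$ of $G'$ with the following property. If
$\sigma:\tilde X\to X$ is a smooth modification with Jacobian divisor $R$,
then $\sigma^*\tau$ has a pole of order at most $1+\ord_PR$ along each prime
divisor $P$.
\end{lem}

\begin{proof}
Let $\tau_0$ be a smooth lift of $1$. By assumption, $\dbar\tau_0=c+\dbar v$
for a polar $(n-1)$-cycle $c$ and a distribution section $v$ of $G$. Put
$\tau=\tau_0-v$, so that $\dbar\tau=c$. By Theorem~\ref{local}, $\tau$ is
locally the sum of a holomorphic section and a section of $\mathcal P_n$. Now
apply Lemma~\ref{logpoles}, noting that $K_{\tilde X}\otimes F=G(R)$.
\end{proof}

The bound in this lemma does not depend on the extension. We exploit this by
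applying it to all symmetric powers of a single one. Let
$\pi_X:X\dashrightarrow B_X$ be the meromorphic map given by the algebraic
reduction of $X$.

\begin{prop}\label{rational}
Suppose that $\rho$ is onto for $k=n-1$ and every $F$. Then there is a thin
set $\Sigma_1\subset X$, containing the indeterminacy locus of $\pi_X$, such
that $\pi_X$ is non-constant on every rational curve not contained in
$\Sigma_1$.
\end{prop}

\begin{proof}
Let $0\to\Omega^1_X\to\mathcal A\to\OO_X\to0$ be the Atiyah extension, whose
class is $c_1(K_X)$. Lemma~\ref{split}, applied to
$\Sym^m\mathcal A\to\OO_X$, gives meromorphic sections $\tau_m$ for all
$m\geqslant1$.

We use the notation of \ref{red} and \ref{nozeros} with $W=X$, and let $R$ be
the Jacobian divisor of $\sigma$. Let $B_m\subsetneq B_X$ be the image of the
non-horizontal components of the polar divisor of $\sigma^*\tau_m$. Put
$$
\Sigma_1=\sigma\Bigl(E\cup D\cup\bigcup_m\pi^{-1}(B_m)\Bigr).
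$$
Suppose that $u:\PP^1\to X$ is non-constant, that its image is not contained
in $\Sigma_1$, and that $\pi_X\circ u$ is constant. After adding $\Sigma_0$ to
$\Sigma_1$ we may assume that Lemma~\ref{free} applies to $u$. The lift
$\tilde u$ of $u$ to $\tilde X$ is not contained in $D\cup E$, and it misses
every $\pi^{-1}(B_m)$. So the poles of all the sections $u^*\tau_m$ are
bounded by the single divisor $\tilde u^*(D+R)$. Let $r$ be its degree.

Push the extension $u^*\mathcal A$ out along
$u^*\Omega^1_X\to\Omega^1_{\PP^1}$. The resulting extension of $\OO$ by
$\OO(-2)$ has class $c_1(u^*K_X)\ne0$, so its middle term is
$\OO(-1)^{\oplus2}$. Hence $u^*\tau_m$ yields a holomorphic section of
$$
\Sym^m\bigl(\OO(-1)^{\oplus2}\bigr)\otimes\OO(r)=\OO(r-m)^{\oplus(m+1)} .
$$
This section is non-zero, since it lifts $1$. That is impossible for $m>r$.
\end{proof}

Surjectivity is much easier to use if one is allowed to change the manifold.

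\begin{prop}\label{blowup}
Let $X'$ be the blow-up of $X$ at any one point, with exceptional divisor $E$.
Then $X$ is Moishezon if and only if $\rho$ is onto on $X'$ for $k=n-1$ and
$F=K_{X'}^{-1}(-3E)$.
\end{prop}

\begin{proof}
If $X$ is Moishezon, apply (i)$\Rightarrow$(ii) to $X'$. Conversely, let
$z_1,\dots,z_n$ be coordinates centred at the point, and let $\psi$ be a
cut-off function equal to $1$ near it. The form $\dbar(\psi z_j)$ vanishes
near $E$, so it defines a class in $H^1(X',\OO(-3E))$. Write
$\dbar(\psi z_j)=c_j+\dbar v_j$ with $c_j$ a polar cycle. By
Theorem~\ref{local} and Lemma~\ref{logpoles}, $g_j=\psi z_j-v_j$ is a
meromorphic function, and near $E$ the section $v_j$ of $\OO(-3E)$ is
meromorphic with at most simple poles. Thus $\ord_E(g_j-z_j)\geqslant2$.

Let $P$ be a non-zero polynomial whose lowest homogeneous part $P_r$ has
degree $r$. Then $\ord_E(P(g)-P_r(z))>r=\ord_EP_r(z)$, so $P(g)\ne0$. Hence
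$g_1,\dots,g_n$ are algebraically independent.
\end{proof}

\section{Independence of Fundamental Cycles}\label{cycles}

\para{}\label{family}
In this section, up to the end of the proof of Theorem~\ref{main}, we assume
the second half of condition (iii). We can then fix a countable family $\RR$
of proper subvarieties of $X$ such that, for each subvariety $Y\ne X$ of
dimension $k$,
\begin{equation}\label{relation}
[Y]=\sum_j\lambda_j[Y_j]+\partial c,
\qquad Y_j\in\RR,\quad \dim Y_j=k,\quad c\in\mathcal C_{k+1}(X,\wedge^kT_X).
\end{equation}
Call a subvariety {\em new} if it is not contained in any member of $\RR$.

\begin{lem}\label{up}
Every new subvariety $Y\ne X$ lies in a subvariety of dimension $\dim Y+1$.
\end{lem}

\begin{proof}
Compare the parts carried by $Y$ on the two sides of (\ref{relation}). They
show that $Y$ lies in the support of $\partial c$, hence in that of $c$.
\end{proof}

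\subpart{a) Existence of divisors}

\begin{prop}\label{divisor}
Let $W\subset X$ be a subvariety of dimension $d>0$. Let $x$ be a smooth point
of $W$ that lies neither in $\Sigma_0$ nor on a member of $\RR$. Then $W$
contains a subvariety of dimension $d-1$ through $x$.
\end{prop}

\begin{proof}
Apply \ref{slice} to $W$, with $l=0$. This gives a family $p:\mathcal W\to S$
and a map $e:\mathcal W\to X$. Using $e$, identify a neighbourhood of $x$ with
$S\times\DD^d$ in such a way that $p$ is the first projection. Call a germ at
$x$ a {\em cylinder} if it has the form $S'\times\DD^d$.

Consider the subvarieties of $X$ having a branch at $x$ that is not a
cylinder. The point $x$ is one of them, and $X$ is not. Let $Y$ be one of
maximal dimension, and let $Z$ be such a branch of $Y$. By Lemma~\ref{up} and
maximality, $Z$ is a hypersurface in an irreducible cylinder
$S'\times\DD^d$. So the fibres of $p|_Z$ have dimension at least $d-1$ at each
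point. As $Z$ is not a cylinder, the points where this dimension equals $d$
form a proper analytic subset of $Z$.

Choose a holomorphic disc $\delta:\DD\to Z$ with $\delta(0)=x$, such that for
$t\ne0$ the point $\delta(t)$ avoids this subset and the other branches of
$Y$. Pull the family $\mathcal W$ back by $p\circ\delta$, so that $\delta$
becomes a section. The preimage of $Y$ in the new family is a closed analytic
set, and its fibre over $t\ne0$ has dimension $d-1$ at $\delta(t)$. Hence one
of its irreducible components contains the section and has dimension $d$. The
fibre of this component over $t=0$ is a compact analytic subset of $W$, of
pure dimension $d-1$, which contains $x$.
\end{proof}

\subpart{b) Tubes and intersection cocycles}

\medskip\noindent
Let $\ell\subset\PP^d$ be a line, $d\geqslant1$. By a {\em standard
neighbourhood} of $\ell$ we mean the union of the lines $\gamma\ell$, where
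$\gamma$ runs over a connected open neighbourhood of the identity in the
unitary group $U(d+1)$. It is a connected open set, and every neighbourhood of
$\ell$ contains a standard one.

\begin{defn}
A {\em tube} in $X$ is an $n$-dimensional manifold $\UU$, possibly
disconnected, with a locally biholomorphic map $e:\UU\to X$ and a finite
surjective map
$$
g=(p,\phi):\ \UU\to S\times Q ,
$$
where $S$ is a ball centred at $0\in\C^{n-d}$, $Q$ is a standard neighbourhood
of a line in $\PP^d$, and $p$ is a submersion. We write $\UU_0=p^{-1}(0)$.
\end{defn}

\begin{prop}\label{tube}
For every tube there is a member $Y'$ of $\RR$ such that
$\dim\bigl(e^{-1}(Y')\cap\UU_0\bigr)\geqslant d-1$.
\end{prop}

\begin{proof}
Suppose there is none. We shall construct a subvariety $Y$ and a linear
functional that contradict (\ref{relation}).

Call a subvariety $Z\subset\UU$ {\em saturated} if $g(Z)=S'\times Q$ for some
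subvariety $S'\subset S$. Call a subvariety $Y\subset X$ {\em transverse} if
it is new and $e^{-1}(Y)$ has a non-saturated irreducible component that meets
$\UU_0$. By our assumption, the image of some point of $\UU_0$ is new, hence
transverse. On the other hand, $X$ is not transverse.

Fix a transverse $Y$ of maximal dimension $k$, and a component $Z_0$ of
$e^{-1}(Y)$ as in the definition. By Lemma~\ref{up}, $Y$ lies in a
$(k+1)$-dimensional subvariety $\hat Y$. Let $\hat Z$ be a component of
$e^{-1}(\hat Y)$ containing $Z_0$. By maximality it is saturated:
$$
g(\hat Z)=S'\times Q,\qquad 0\in S',\qquad r:=\dim S'=k+1-d .
$$

\smallskip
{\em Step 1. A non-saturated irreducible hypersurface $Z\subset\hat Z$
satisfies $p(Z)=S'$ and $\dim(Z\cap\UU_0)\geqslant d-1$.}

The set $H=g(Z)$ is an irreducible hypersurface in $S'\times Q$, so its fibres
$H_s\subset Q$ have dimension at least $d-1$ at each of their points. Since
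$Z$ is not saturated, some $H_s$ is neither empty nor equal to $Q$. Take
$v\in H_s$. The lines through $v$ that lie in $Q$ sweep out a set with
non-empty interior, so one of them, say $\ell'$, is not contained in $H_s$.

The intersection $H\cap(S'\times\ell')$ is locally cut out in $H$ by $d-1$
equations. Hence its components through $(s,v)$ have dimension at least $r$,
and $(s,v)$ is isolated in their fibres over $s$. These components are proper
over $S'$, so they map onto $S'$. In particular $H_0\neq\varnothing$, and the
claim follows.

An isolated intersection of a line with a hypersurface persists when the line
is moved slightly. So the argument also shows that every line close to $\ell'$
meets all the fibres of $H$ over $S'$.

\smallskip
{\em Step 2. Let $Z$ be as in Step 1, and let $Y''\subset X$ be a subvariety
of dimension $k+1$. If a component $Z''$ of $e^{-1}(Y'')$ contains $Z$, then
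$Z''=\hat Z$.}

By Step 1 and our assumption, $Y''$ is new and $Z''$ meets $\UU_0$. By
maximality, $Z''$ is saturated. Its image in $S$ is irreducible of dimension
$r$ and contains $p(Z)=S'$, so it equals $S'$. Thus $Z''$ and $\hat Z$ are
both irreducible components of $p^{-1}(S')$. They share the points of $Z$ that
lie over smooth points of $S'$. Since $p$ is a submersion, $p^{-1}(S')$ is
smooth at these points, and so $Z''=\hat Z$.

\smallskip
{\em Step 3. Construction of a cocycle.}

Let $\ell'$ be the line found in Step 1 for $Z=Z_0$. Take a smooth function
$\lambda\geqslant0$ on $U(d+1)$, with integral $1$ and with support in a small
neighbourhood of the identity, and put
$$
\theta=\int\lambda(\gamma)\,[\gamma\ell']\,d\gamma .
$$
The unitary group acts transitively on $\PP^d$, so $\theta$ is a smooth closed
$(d-1,d-1)$-form. It has compact support in $Q$. Let $\chi$ be the $r$-th
power of a K\"ahler form on $S$, multiplied by a non-negative compactly
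supported smooth function that is positive at $0$. Then
$$
\omega=p^*\chi\wedge\phi^*\theta
$$
is a compactly supported $(k,k)$-form on $\UU$.

Given $a\in\mathcal C_k(X,\wedge^kT_X)$, pull it back by $e$ to a chain on
$\UU$. Keep only the parts carried by hypersurfaces of $\hat Z$, and pair
their sum with $\omega$. By \ref{supports} this defines a linear functional
$\Theta(a)$. A saturated hypersurface of $\hat Z$ contributes nothing to it.
Indeed, its image in $S$ has dimension $r-1$, whereas each term of $\omega$
contains $r$ antiholomorphic differentials from $S$.

Let $c$ be a $(k+1)$-chain on $X$. Write $e^*c=c'+c''$, where $c'$ is the part
carried by $\hat Z$. By Step 2, the support of $c''$ contains no non-saturated
hypersurface of $\hat Z$. Therefore
$$
\Theta(\partial c)=\langle\partial c',\omega\rangle
=\langle c',\dbar\omega\rangle=0 .
$$
The last equality holds because each term of
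$\dbar\omega=p^*\dbar\chi\wedge\phi^*\theta$ contains $r+1$ antiholomorphic
differentials from $S$, while $\dim p(\hat Z)=r$.

\smallskip
{\em Step 4. Evaluation.}

For $Y_j\in\RR$, our assumption and Step 1 show that $e^{-1}(Y_j)$ contains no
non-saturated hypersurface of $\hat Z$. Hence $\Theta([Y_j])=0$. On the other
hand, for a non-saturated hypersurface $Z\subset\hat Z$ with $H=g(Z)$,
Fubini's theorem gives
$$
\int_Z\omega=\deg(g|_Z)\int_{s\in S'}\chi(s)
\int\lambda(\gamma)\,\#(H_s\cap\gamma\ell')\,d\gamma\ \geqslant0 .
$$
For $Z=Z_0$ this number is positive, by the last assertion of Step 1. Thus
$\Theta([Y])>0$, while $\Theta$ vanishes on the right-hand side of
(\ref{relation}).
\end{proof}

\subpart{c) End of the proof of Theorem~\ref{main}}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Let $\Sigma$ be the union of $\Sigma_0$, $\Sigma_1$ and the members of $\RR$.
It is thin. Call a subvariety $W$ {\em general} if $W\cap\Sigma$ is thin in
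$W$. Suppose that $X$ is not Moishezon, and choose a general non-Moishezon
subvariety $W$ of minimal dimension. Let $\sigma:\tilde W\to W$,
$\pi:\tilde W\to B$, $E$ and $D$ be as in \ref{red} and \ref{nozeros}.

By Proposition~\ref{divisor}, the divisors of $W$ cover the complement of a
thin set, so there are infinitely many of them. Lemma~\ref{finite} then shows
that $B$ is not a point. Hence $d=\dim W-\dim B$ satisfies $0<d<\dim W$.

For $b$ outside a thin subset of $B$, the fibre $\Phi=\pi^{-1}(b)$ has the
following properties.

\smallskip
(a) The map $\pi$ is a submersion along $\Phi$, $\Phi\not\subset D$, and
$\Phi\cap E\subset D$.

(b) The set $\sigma^{-1}(\Sigma)\cap\Phi$ is thin in $\Phi$, and
$\pi_X\circ\sigma$ is constant on $\Phi$.

(c) For each $Y'\in\RR$, the set $\sigma^{-1}(Y')\cap(\Phi\smallsetminus D)$
has dimension at most $d-2$.

(d) For all integers $i,j,m$, a non-zero section of
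$K_\Phi^i\otimes K_X^j(mD)$ over $\Phi$ has no zeros outside $D$.

\smallskip\noindent
Property (a) holds for general $b$. Property (b) follows from \ref{thin} and
from the fact that meromorphic functions on $\tilde W$ come from $B$. For (c),
note that $\sigma^{-1}(Y')\ne\tilde W$, so a component of it that maps onto
$B$ either lies in $D$ or has codimension at least two. Property (d) is
Lemma~\ref{nozeros}, applied to countably many line bundles.

By (a), $\sigma$ embeds $\Phi\smallsetminus D$ in $X$. By (b), $\sigma(\Phi)$
is general. The minimality of $W$ now implies that $\Phi$ is Moishezon. By (b)
and Proposition~\ref{rational}, $\Phi$ is not uniruled. By (d) we have
$h^0(\Phi,m(K_\Phi+D))\leqslant1$, since two independent sections would have a
linear combination vanishing at a point outside $D$. So
Corollary~\ref{bigopen} provides a map $\phi:\Phi\dashrightarrow\PP^d$ that
restricts to a finite map $U\to\PP^d\smallsetminus N$, with
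$U\subset\Phi\smallsetminus D$. We use it to construct a tube.

Let $Z\subset X\times\PP^d$ be the closure of $(\sigma,\phi)(U)$. It is a
subvariety bimeromorphic to $\Phi$. Let $U^+\subset\Phi\smallsetminus D$ be
the set where $\phi$ is holomorphic. Its complement in $\Phi\smallsetminus D$
has codimension at least two. The map $(\sigma,\phi)$ identifies $U^+$ with an
open subset of $Z$. Since $U$ is proper over $\PP^d\smallsetminus N$, it
identifies $U$ with the whole part of $Z$ over $\PP^d\smallsetminus N$.

Choose $z\in U$ with $\sigma(z)\notin\Sigma$. By \ref{slice} we obtain
$p:\mathcal Z\to S$ and $e:\mathcal Z\to X$, together with a proper map
$g:\mathcal Z\to S\times\PP^d$. Along $U^+$ the Jacobian of $e$ is a
holomorphic section $J$ of $K_\Phi\otimes K_X^{-1}$, and $J(z)\neq0$. By the
Hartogs theorem, $J$ extends to $\Phi\smallsetminus D$. It is meromorphic on
$\Phi$, because it is the ratio of two homomorphisms of coherent sheaves on
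$Z$,
$$
K_X|_Z\longrightarrow\Omega^n_{\mathcal Z}|_Z\longleftarrow\Omega^d_Z .
$$
The first is the pull-back by $e$. The second is multiplication by the volume
form of $S$, and it is an isomorphism on the smooth part of $Z$. By (d), $J$
has no zeros outside $D$. Thus $e$ is locally biholomorphic at every point of
$U$.

Since $\dim N\leqslant d-2$, there is a line $\ell\subset\PP^d\smallsetminus N$.
Consider the set of points of $\mathcal Z$ at which $p$ is a submersion, $e$
is locally biholomorphic, and the fibre of $g$ is zero-dimensional. This set
is open and contains $g^{-1}(\{0\}\times\ell)$. As $g$ is proper, it contains
$\UU=g^{-1}(S\times Q)$ once we shrink $S$ and choose a small standard
neighbourhood $Q$ of $\ell$. The finite map $\UU\to S\times Q$ is surjective,
since the dimensions agree and the target is connected. So $\UU$ is a tube,
and $\UU_0\subset\Phi\smallsetminus D$. Now (c) contradicts
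Proposition~\ref{tube}.
\end{proof}

The intersection theory of \cite{KR} is built on {\em polar oriented closed}
manifolds, that is, compact complex manifolds with a nowhere vanishing
holomorphic volume form. For them the surjectivity condition can be dropped.

\begin{cor}
Let $X$ be a compact complex manifold whose rational curves lie in a thin set,
for example a polar oriented closed manifold. If $X$ is Moishezon, all the
groups $HP_k(X,F)$ are finite-dimensional. Otherwise, $HP_k(X,\wedge^kT_X)$
has uncountable dimension for some $k<n$.
\end{cor}

\begin{proof}
If $K_X$ is trivial, all rational curves lie in $\Sigma_0$ by
Lemma~\ref{free}. In the proof of (iii)$\Rightarrow$(i), surjectivity and the
map $\pi_X$ served only to show that $\Phi$ is not uniruled. This now follows
by taking for $\Sigma_1$ the union of all rational curves.
\end{proof}

\end{document}
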